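\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\def\la{\langle} \def\ra{\rangle} \def\d{\mathrm{d}}
\def\a{\alpha} \def\g{\gamma} \def\k{\kappa} \def\l{\lambda}
\def\t{\theta} \def\s{\sigma} \def\o{\omega} \def\ve{\varepsilon}
\def\sd{\mathsf d} \def\sw{\mathsf w} \def\fD{\mathfrak D} \def\CV{\mathcal V}
\def\RR{\mathbb R} \def\SS{\mathbb S} \def\XX{\mathbb X}
\def\proj{\operatorname{proj}} \def\osc{\operatorname*{osc}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Localization by an energy estimate]
{Localized frames and approximation on double hyperbolic and conic domains by an energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

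\subjclass[2010]{41A10, 41A63, 42C10, 42C40}
\keywords{Conic domain, doubling weight, localized kernel, polynomial frame, best approximation, wave equation}

\begin{abstract}
We give a short proof of Xu's theorems on localized kernels, localized tight frames and best polynomial
approximation on double conic and hyperbolic surfaces and on the solids they bound. The kernels are
estimated with two elementary lemmas, a maximal inequality for polynomials and an energy inequality for
the wave equation. This argument uses no addition formula, Jacobi estimate or heat kernel bound. It treats
all the domains at once and covers every integrable value of the parameters. We also show that the inverse
estimate, stated originally for all doubling weights and all orders, fails for some weights at small
fractional orders, and we give a range in which it is true.
\end{abstract}

\maketitle

\section{Introduction}

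In \cite{X23}, Xu constructed localized tight frames and characterized best polynomial approximation on
double conic and hyperbolic domains. Both results rest on the rapid decay of certain kernels built from
orthogonal polynomials. The purpose of this paper is to prove that decay, and the two results, by a more
elementary method.

\subsection{Motivation}
Let $d\ge2$ and $\varrho\ge0$. The domains are the surface
$$
 \XX_0^{d+1}=\big\{(x,t)\in\RR^d\times\RR:\ \|x\|^2=t^2-\varrho^2,\ t^2\le 1+\varrho^2\big\}
$$
and the solid $\XX^{d+1}$, defined in the same way with $\|x\|^2\le t^2-\varrho^2$. They are conic if
$\varrho=0$ and hyperbolic otherwise. For $\g,\mu>-\frac12$ they carry, respectively, the measures
\begin{equation}\label{eq:weights}
\begin{gathered}
 |t|\,(t^2-\varrho^2)^{-\frac12}(1+\varrho^2-t^2)^{\g-\frac12}\,\d\o_t(x)\,\d t,\\
 |t|\,(1+\varrho^2-t^2)^{\g-\frac12}(t^2-\varrho^2-\|x\|^2)^{\mu-\frac12}\,\d x\,\d t,
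\end{gathered}
\end{equation}
where $\d\o_t$ is the surface measure of the sphere $\|x\|^2=t^2-\varrho^2$. The theory concerns
functions and weights that are even in $t$. Its central object is the kernel $L_n=\sum_k\wh a(k/n)P_k$,
where $\wh a$ is a smooth cut-off and $P_k$ is the reproducing kernel of the even orthogonal polynomials
of degree $k$.

We know of three routes to the localization of $L_n$. The proof in \cite{X23} verifies the assertions of
the framework \cite{X21}. It inserts pointwise bounds for Jacobi kernels into the addition formula of
\cite{X20} and estimates the resulting integrals, which requires $\g,\mu\ge0$. Later Xu \cite{X25}
identified the even polynomials with polynomials on the unit ball. This moves the problem to the ball,
where the classical proof \cite{PX} uses the same two tools. Finally, on the ball one can combine the
Gaussian heat kernel bounds of \cite{KPX} with the functional calculus of \cite{CKP,KP}. That route admits
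negative parameters, but it depends on a Poincar\'e inequality and on the regularity theory of Dirichlet spaces.

None of these tools is needed for the localization. The range of the operator with kernel $L_n$ consists of
polynomials, and a polynomial is controlled at each point by a weighted $L^2$ norm concentrated near that
point. It therefore suffices to bound the operator in this norm, which takes one integration by parts.

\subsection{Main results}
We prove the following, on the surface and on the solid simultaneously.
\begin{enumerate}
\item The kernels $L_n$ are highly localized (Theorem \ref{thm:kernel} and Corollary \ref{cor:Ln}).
\item Every doubling weight has a tight polynomial frame, which is highly localized for the measures
\eqref{eq:weights} (Theorem \ref{thm:frame}).
\item For these measures, best approximation satisfies direct and inverse estimates in terms of a
$K$-functional of any order $r>0$ (Theorem \ref{thm:best}). For $\g,\mu\ge0$ the $K$-functional is
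equivalent to the modulus of smoothness (Theorem \ref{thm:modulus}).
\end{enumerate}
Except for this last equivalence, everything is proved for all $\g,\mu>-\frac12$. The addition formula is
quoted once, to show that the translation defining the modulus is a contraction. The Christoffel functions,
fast decaying polynomials and explicit point sets of \cite{X23} are not needed and are not treated.

There is one statement of \cite{X23} that we do not prove in full, because it is false. The inverse estimate
is asserted there for every doubling weight and every $r>0$, and Proposition \ref{prop:counter} is a
counterexample. For a general doubling weight we prove the estimate when $r$ is an even integer or exceeds
an explicit threshold.

The ingredients have a history. The change of variables is essentially that of \cite{X25}, and the view of
the spectral operator as a weighted Laplacian on part of a sphere is that of \cite{KPX}. Lemma \ref{lem:max}
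is a version of Dai's inequality \cite{Dai} for the maximal function of Peetre \cite{Pe}; here it is proved
before localization, by inspecting a maximum point. Estimating kernels through the wave equation goes back
to Cheeger, Gromov and Taylor \cite{CGT}. The arguments closest to ours combine finite propagation speed with
on-diagonal bounds; see \cite{Sik,MM,KP}. Our contribution is to pair Lemma \ref{lem:max} with a weighted
energy inequality, so that nothing is left to assume. The cubature and the frame follow the schemes of
\cite{MNW} and \cite{NPW}, and the dyadic proof of the Bernstein inequality follows \cite{DT}. The equivalence
in (3) is known on the sphere \cite{Rus,X05}; our proof borrows the idea that powers of the translation are
smoothing, as in \cite{BDD}.

\subsection{Organization and convention}
Section 2 fixes notation. Section 3 contains the proofs of (1)--(3), and Section 4 the counterexample.

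The norm of $L^p(\sw)$ is $\|\cdot\|_{p,\sw}$, and for $p=\infty$ we use continuous functions and the uniform
norm. The letter $c$ stands for a positive constant that depends only on the fixed parameters, never on the
degree, the function or the points. The notation $A\sim B$ means $c^{-1}A\le B\le cA$.

\section{Preliminaries}

The first subsection introduces the space on which we shall work. The second lists classical formulas that
are used only for the modulus of smoothness.

\subsection{Doubling weights on a part of the sphere}
Let $m=d$ or $m=d+1$, and let
$$
 \Omega=\{z\in\SS^m\subset\RR^{m+1}:\ z_i\ge0\ \text{ for } i>d\},
$$
a half or a quarter of the sphere. We write $\sd(z,y)=\arccos\la z,y\ra$ for the distance, $\s$ for the surface
measure, $\nabla$ for the tangential gradient and $B(z,r)$ for closed balls in $\Omega$. Any two points of
$\Omega$ are joined by a shortest arc lying in $\Omega$. For real $n\ge1$ put
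$$
 D_n(z,y)=1+n\,\sd(z,y),\qquad\text{so that}\qquad D_n(z,y)\le D_n(z,z')D_n(z',y).
$$
Let $\Pi_n$ be the space of restrictions to $\Omega$ of the polynomials of degree at most $n$ that are even in
each $z_i$, $i>d$. A \emph{polynomial} on $\Omega$ will mean a member of some $\Pi_n$. By the
Stone--Weierstrass theorem, polynomials are dense in $C(\Omega)$.

For a nonzero integrable weight $\sw\ge0$ write $\sw(E)=\int_E\sw\,\d\s$ and $\sw_n(z)=\sw(B(z,1/n))$. The weight
is \emph{doubling}, with index $\a$, if $\sw(B(z,Ar))\le cA^\a\,\sw(B(z,r))$ for all $z$, $r>0$ and $A\ge1$. In that case
\begin{equation}\label{eq:doubling}
 \sw_n(z)\le c\,D_n(z,y)^\a\,\sw_n(y),\qquad
 \int_\Omega D_n(z,\cdot)^{-s}\,\sw\,\d\s\le c\,\sw_n(z)\quad(s>\a).
\end{equation}
The first inequality holds because $B(z,1/n)\subset B(y,D_n(z,y)/n)$, and the second follows by summing over
dyadic annuli.

\subsection{Gegenbauer polynomials}
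For $\l>0$ let $R_k=C_k^\l/C_k^\l(1)$ and $\nu_k=\sqrt{k(k+2\l)}$, so that $k\le\nu_k\le k+\l$. For $a>0$ let $\pi_a$
be the probability measure on $[-1,1]$ proportional to $(1-\tau^2)^{a-1}\d\tau$, and let
$\pi_0=\frac12(\delta_{-1}+\delta_1)$. The differential equation, the hypergeometric series and the product
formula read \cite[Chapter 6]{AAR}
\begin{gather}
 (1-\zeta^2)R_k''(\zeta)-(2\l+1)\zeta R_k'(\zeta)=-\nu_k^2R_k(\zeta),\label{eq:ode}\\
 R_k(\cos\t)=\sum_{j\ge0}\frac{\sin^{2j}(\t/2)}{j!\,(\l+\frac12)_j}\prod_{i=0}^{j-1}(\nu_i^2-\nu_k^2),\label{eq:hyper}\\
 R_k(\cos\t)^2=\int_{-1}^1R_k(\cos^2\t+\tau\sin^2\t)\,\d\pi_\l(\tau).\label{eq:product}
\end{gather}

\section{Homogeneous space on double conic and hyperbolic domains}

The first three subsections transfer the problem to $\Omega$. The fourth proves the localization, and the
remaining ones draw the consequences.

\subsection{Distance on the domains}
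Put $v=\sqrt{1+\varrho^2-t^2}$ and $u=\sqrt{t^2-\varrho^2-\|x\|^2}$, and define
$$
 \Phi(x,t)=(x,v)\ \text{ on }\XX_0^{d+1}\ (m=d),\qquad \Phi(x,t)=(x,v,u)\ \text{ on }\XX^{d+1}\ (m=d+1).
$$
This map is even in $t$ and sends each half of the domain homeomorphically onto $\Omega$. The distance of
\cite{X23} between $(x,t)$ and $(y,s)$ is $\sd(\Phi(x,t),\Phi(y,s))$. Thus functions and doubling weights that are
even in $t$ correspond to functions and doubling weights on $\Omega$.

Since $t^2=1+\varrho^2-v^2$ and $u^2=1-\|x\|^2-v^2$, the map $f\mapsto f\circ\Phi$ takes $\Pi_n$ onto the polynomials
of degree at most $n$ that are even in $t$. Averaging over $t\mapsto-t$ shows that, for an even function and an
even weight, these approximate as well as all polynomials of degree at most $n$ do.

\subsection{A family of doubling weights}
Let $\g_{d+1}=\g$, $\g_{d+2}=\mu$ and
$$
 \varpi(z)=\prod_{i=d+1}^{m+1}z_i^{2\g_i},\qquad \l=\frac{m-1}2+\sum_{i=d+1}^{m+1}\g_i>0 .
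$$

\begin{prop}\label{prop:weight}
The map $\Phi$ carries the measure \eqref{eq:weights} on either half of the domain to $\varpi\,\d\s$. The weight
$\varpi$ is doubling, and for $z=\Phi(x,t)$ and $n\ge1$,
\begin{equation}\label{eq:volume}
 \varpi_n(z)\sim n^{-m}(1+\varrho^2-t^2+n^{-2})^\g\,(t^2-\varrho^2-\|x\|^2+n^{-2})^\mu,
\end{equation}
where the last factor is omitted on the surface.
\end{prop}

\begin{proof}
On the surface, $t\,\d t=\|x\|\,\d\|x\|$ turns the measure into $v^{2\g-1}\d x$. On the solid, $t\,\d t=u\,\d u$ for
fixed $x$ turns it into $v^{2\g-1}u^{2\mu}\d x\,\d u$. In both cases $v\,\d\s$ is the Lebesgue measure in the
coordinates other than $v$. This proves the first claim.

For $r\le\frac12$, the set $\{\tau y:y\in B(z,r),\ |\tau-1|\le r\}$ lies between two cubes of $\RR^{m+1}$ with center $z$
and sides $\sim r$, both intersected with $\{y_i\ge0,\ i>d\}$. Integrating the homogeneous function $\varpi$ over the
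three sets gives $r\,\varpi(B(z,r))\sim r^{m+1}\prod_{i>d}(z_i+r)^{2\g_i}$. The other claims follow.
\end{proof}

From now on we work on $\Omega$, and we rescale $\s$ so that $\varpi(\Omega)=1$. Composition with $\Phi$ and
\eqref{eq:volume} turn each result below into its counterpart in \cite{X23}.

\subsection{Orthogonal polynomials}
For a doubling weight $\sw$, let $\CV_k(\sw)$ be the orthogonal complement of $\Pi_{k-1}$ in $\Pi_k$ with respect to
$L^2(\sw)$, and let $P_k(\sw;z,y)$ be its reproducing kernel. When $\sw=\varpi$ we omit the weight from the notation,
also in norms, and write $\proj_k$ for the operator with kernel $P_k$.

Let $\fD f=\varpi^{-1}\operatorname{div}(\varpi\nabla f)$. For a polynomial $f$ and a Lipschitz function $g$,
\begin{equation}\label{eq:green}
 \int_\Omega g\,\fD f\,\varpi\,\d\s=-\int_\Omega\la\nabla f,\nabla g\ra\,\varpi\,\d\s .
\end{equation}
Indeed, $f$ is even in $z_i$ for $i>d$, so the flux of $g\varpi\nabla f$ through $\{z_i=\ve\}$ is $O(\ve^{2\g_i+1})$, which
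tends to $0$. If $f$ is homogeneous of degree $k$, then in terms of Euclidean derivatives
$$
 \fD f=\Delta f+\sum_{i>d}\frac{2\g_i}{z_i}\,\partial_if-k(k+2\l)f .
$$
Hence $\fD+\nu_k^2$ maps $\Pi_k$ into $\Pi_{k-1}$. As $\fD$ is symmetric by \eqref{eq:green}, it equals $-\nu_k^2$ on
$\CV_k$. It is therefore the spectral operator of \cite{X23}. We put $\Lambda=(-\fD)^{1/2}$, so that $b(\Lambda)$ denotes
multiplication by $b(\nu_k)$ on each $\CV_k$.

\subsection{Highly localized kernels}
For $s>0$, $n\ge1$ and a continuous function $f$, let
$$
 f^*(z)=f^*_{n,s}(z)=\max_{y\in\Omega}|f(y)|\,D_n(z,y)^{-s}.
$$
Throughout, $R\ge1$ is a fixed number.

\begin{lem}\label{lem:max}
Let $f\in\Pi_{Rn}$, let $\sw$ be a doubling weight with index $\a$, and let $0<p<\infty$. Then
\begin{gather}
 |\nabla f(y)|\le c\,n\,f^*(z)\,D_n(z,y)^s,\label{eq:grad}\\
 f^*(z)^p\le c\int_\Omega|f(y)|^pD_n(z,y)^{-sp}\,\frac{\sw(y)}{\sw_n(y)}\,\d\s(y),\label{eq:mean}\\
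 \|f^*\|_{p,\sw}\le c\,\|f\|_{p,\sw}\qquad\text{if } sp>\a.\label{eq:max}
\end{gather}
\end{lem}

\begin{proof}
Fix a Schwartz function $\psi$ with $\int\psi(\tau)e^{\mathrm i\xi\tau}\d\tau=\mathrm i\xi$ for $|\xi|\le R$. Every
trigonometric polynomial $T$ of degree at most $Rn$ satisfies $T'(0)=n\int T(\tau/n)\psi(\tau)\,\d\tau$. Take
$T(\t)=f(y\cos\t+e\sin\t)$, where $e\perp y$ is a unit vector. Replacing the coordinates of index $i>d$ by their
absolute values folds $\SS^m$ onto $\Omega$, preserves $f$ and does not increase distances. Therefore
$|T(\tau/n)|\le f^*(z)D_n(z,y)^s(1+|\tau|)^s$, and \eqref{eq:grad} follows.

Let the maximum defining $f^*(z)$ be attained at $y_0$. By \eqref{eq:grad}, $|\nabla f|\le cn|f(y_0)|$ on $B(y_0,1/n)$.
Hence $|f|\ge\frac12|f(y_0)|$ on $B=B(y_0,\delta/n)$, for some $\delta\in(0,1]$ that depends only on $R$ and $s$. For
$y\in B$ we then have $|f(y)|D_n(z,y)^{-s}\ge2^{-s-1}f^*(z)$ and, by doubling, $\sw_n(y)\le c\,\sw(B)$. So the integral
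over $B$ alone yields \eqref{eq:mean}. Integrating \eqref{eq:mean} in $z$ and using \eqref{eq:doubling} gives \eqref{eq:max}.
\end{proof}

\begin{lem}\label{lem:energy}
For every polynomial $f$ and all $z\in\Omega$, $\k>0$, $\tau\in\RR$,
$$
 \big\|D_n(z,\cdot)^{-\k}\cos(\tau\Lambda/n)f\big\|_2\le(1+|\tau|)^\k\,\big\|D_n(z,\cdot)^{-\k}f\big\|_2 .
$$
\end{lem}

\begin{proof}
For $\t\ge0$ let $U=\int_0^\t\cos(\t'\Lambda)f\,\d\t'$. This is a polynomial, it solves $U_{\t\t}=\fD U$, and $U=0$,
$U_\t=f$ at $\t=0$. The Lipschitz function $\phi=(1+n\t+n\,\sd(z,\cdot))^{-2\k}$ satisfies $|\nabla\phi|\le-\phi_\t$. By
\eqref{eq:green} with $g=\phi U_\t$,
$$
 \frac{\d}{\d\t}\int_\Omega\phi\,\big(U_\t^2+|\nabla U|^2\big)\varpi\,\d\s
 =\int_\Omega\Big[\phi_\t\big(U_\t^2+|\nabla U|^2\big)-2U_\t\la\nabla\phi,\nabla U\ra\Big]\varpi\,\d\s\le0 .
$$
Now compare $\t=0$ with $\t=|\tau|/n$, where $\phi\ge(1+|\tau|)^{-2\k}D_n(z,\cdot)^{-2\k}$.
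\end{proof}

\begin{thm}\label{thm:kernel}
Let $\g,\mu>-\frac12$ and let $b$ be an even $C^\infty$ function supported in $[-R,R]$. For every $\k>0$ and $n\ge1$, the
kernel $G_n=\sum_kb(\nu_k/n)P_k$ of $b(\Lambda/n)$ satisfies
\begin{equation}\label{eq:kernel}
 |G_n(z,y)|+\frac1n|\nabla_zG_n(z,y)|\le\frac{c}{\sqrt{\varpi_n(z)\varpi_n(y)}\,\big(1+n\,\sd(z,y)\big)^\k}.
\end{equation}
The constant depends on $b$ only through $R$ and bounds for finitely many derivatives.
\end{thm}

\begin{proof}
Apply \eqref{eq:grad} and \eqref{eq:mean} with $\sw=\varpi$, $p=2$ and $s=\k+\a/2$. By \eqref{eq:doubling},
\begin{equation}\label{eq:eval}
 |g(z)|+n^{-1}|\nabla g(z)|\le c\,\varpi_n(z)^{-1/2}\,\big\|D_n(z,\cdot)^{-\k}g\big\|_2,\qquad g\in\Pi_{Rn}.
\end{equation}
Write $b(\o)=\int\beta(\tau)\cos(\tau\o)\,\d\tau$. The integral $\int|\beta(\tau)|(1+|\tau|)^\k\d\tau$ is bounded in terms of
$R$ and finitely many derivatives of $b$. So for a polynomial $f$, Lemma \ref{lem:energy} shows that
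$g=b(\Lambda/n)f\in\Pi_{Rn}$ satisfies
$$
 \|D_n(z,\cdot)^{-\k}g\|_2\le c\,\|D_n(z,\cdot)^{-\k}f\|_2 .
$$
Fix $z$, and let $H\in\Pi_{Rn}$ be either $G_n(z,\cdot)$ or $n^{-1}$ times its derivative with respect to $z$ in a unit
tangent direction. The last two displays give
$$
 \Big|\int_\Omega Hf\,\varpi\,\d\s\Big|\le c\,\varpi_n(z)^{-1/2}\,\|D_n(z,\cdot)^{-\k}f\|_2 .
$$
By density and duality, $\|D_n(z,\cdot)^\k H\|_2\le c\,\varpi_n(z)^{-1/2}$. Now apply \eqref{eq:eval} to $H$ at the point
$y$, and use $D_n(y,\cdot)^{-\k}\le D_n(z,y)^{-\k}D_n(z,\cdot)^\k$.
\end{proof}

A nonnegative $\wh a\in C^\infty[0,\infty)$ is \emph{admissible} if either (a) it equals $1$ on $[0,1]$ and is supported
in $[0,2]$, or (b) it is supported in $[\frac12,2]$. Let $L_n(\sw)=\sum_k\wh a(k/n)P_k(\sw)$ and $L_n=L_n(\varpi)$.

\begin{cor}\label{cor:Ln}
For admissible $\wh a$, the kernel $L_n$ satisfies \eqref{eq:kernel}. In particular, if $\sd(z,z')\le1/n$, then
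$|L_n(z,y)-L_n(z',y)|$ is at most $c\,n\,\sd(z,z')$ times the right-hand side of \eqref{eq:kernel}.
\end{cor}

\begin{proof}
We have $\wh a(k/n)=b(\nu_k/n)$ with $b(\o)=\wh a\big(\sqrt{\o^2+\l^2/n^2}-\l/n\big)$. This function is constant for
$|\o|\le\frac12$ and vanishes for $|\o|\ge2+\l$, and each of its derivatives is bounded uniformly in $n$. For the second
claim, integrate the gradient along the arc from $z$ to $z'$.
\end{proof}

By \eqref{eq:kernel} and \eqref{eq:doubling}, $\int|G_n(z,\cdot)|D_n(z,\cdot)^s\varpi\,\d\s\le c$ for every $s>0$. Since
$G_n$ is symmetric, it follows that
\begin{equation}\label{eq:bounded}
 \|b(\Lambda/n)f\|_p\le c\,\|f\|_p\quad(1\le p\le\infty),\qquad |b(\Lambda/n)f|\le c\,f^*_{n,s}.
\end{equation}

\begin{rem}
Corollary \ref{cor:Ln} gives Assertions 1 and 2 of \cite{X21,X23}. Assertion 3 follows from \eqref{eq:doubling}, as was
observed in \cite{X24}. Theorem \ref{thm:kernel} applied to $|\o|^rb(\o)$ gives Assertion 5 when $\wh a$ is of type (b)
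or $r$ is an even integer.
\end{rem}

\subsection{Maximal $\ve$-separated sets and MZ inequality}
The only property that we need of a maximal $\ve$-separated set $\Xi$ is
$$
 1\le\sum_{\xi\in\Xi}\chi_{B(\xi,\ve)}\le c_d\quad\text{on }\Omega .
$$
By comparison of volumes, it holds for every $\ve$-separated set that cannot be enlarged. We allow repeated points, so
that the images under $\Phi$ of the symmetric sets of \cite{X23} also qualify.

\begin{prop}\label{prop:MZ}
Let $\sw$ be doubling, $0<p<\infty$ and $0<\delta\le1$. Let $\Xi$ be a maximal $\delta/n$-separated set and
$B_\xi=B(\xi,\delta/n)$. Then, with $c$ independent of $\delta$,
$$
 \sum_{\xi\in\Xi}\sw(B_\xi)\Big(\max_{B_\xi}|f|+\delta^{-1}\osc_{B_\xi}f\Big)^p\le c\,\|f\|_{p,\sw}^p,\qquad f\in\Pi_{Rn}.
$$
\end{prop}

\begin{proof}
Take $s>\a/p$. By \eqref{eq:grad}, the expression in parentheses is at most $cf^*(z)$ for every $z\in B_\xi$. Integrate
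over $B_\xi$, sum over $\xi$ and use \eqref{eq:max}.
\end{proof}

\subsection{Positive cubature rules}
We keep the notation of Proposition \ref{prop:MZ}.

\begin{thm}\label{thm:cubature}
There is $\delta_0>0$, independent of $n$, such that for $\delta\le\delta_0$ there are numbers $\l_\xi\sim\sw(B_\xi)$ with
$$
 \int_\Omega f\,\sw\,\d\s=\sum_{\xi\in\Xi}\l_\xi f(\xi),\qquad f\in\Pi_{Rn}.
$$
\end{thm}

\begin{proof}
Let $\phi_\xi=\chi_{B_\xi}/\sum_{\xi'}\chi_{B_{\xi'}}$ and $q_\xi=\int\phi_\xi\sw\,\d\s\sim\sw(B_\xi)$. By Proposition \ref{prop:MZ},
$$
 \Sigma:=\sum_\xi\int_\Omega|f-f(\xi)|\,\phi_\xi\,\sw\,\d\s\le c\delta\|f\|_{1,\sw}\le c\delta\Big(\Sigma+\sum_\xi q_\xi|f(\xi)|\Big).
$$
If $c\delta\le\frac13$, it follows that
$$
 \Big|\int_\Omega f\,\sw\,\d\s-\sum_\xi q_\xi f(\xi)\Big|\le\Sigma\le\frac12\sum_\xi q_\xi|f(\xi)|,\qquad f\in\Pi_{Rn}.
$$
By the Hahn--Banach theorem in $\ell^1(\Xi)$, the linear functional on the left equals $\sum_\xi e_\xi q_\xi f(\xi)$ with
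$|e_\xi|\le\frac12$. Take $\l_\xi=(1+e_\xi)q_\xi$.
\end{proof}

\subsection{Localized polynomial frame}
Let $\wh a$ be of type (b), with $\wh a(\tau)^2+\wh a(2\tau)^2=1$ on $[\frac12,1]$. Put $F_0=P_0(\sw)$ and
$F_j=L_{2^{j-1}}(\sw)$ for $j\ge1$. Let $\Xi_j$ and $\l_{\xi,j}$ be the nodes and coefficients of Theorem \ref{thm:cubature}
for $n=2^j$, $R=2$ and a fixed $\delta\le\delta_0$. Define
$$
 \psi_{\xi,j}=\sqrt{\l_{\xi,j}}\,F_j(\cdot,\xi),\qquad \xi\in\Xi_j,\quad j\ge0 .
$$

\begin{thm}\label{thm:frame}
For every doubling weight $\sw$ and every $f\in L^2(\sw)$,
$$
 \|f\|_{2,\sw}^2=\sum_{j\ge0}\sum_{\xi\in\Xi_j}|\la f,\psi_{\xi,j}\ra_\sw|^2,\qquad
 f=\sum_{j\ge0}\sum_{\xi\in\Xi_j}\la f,\psi_{\xi,j}\ra_\sw\,\psi_{\xi,j}\quad\text{in }L^2(\sw).
$$
If $\sw=\varpi$ with $\g,\mu>-\frac12$, then for every $\k>0$,
$$
 |\psi_{\xi,j}(z)|\le c\,\varpi_{2^j}(z)^{-1/2}\big(1+2^j\sd(z,\xi)\big)^{-\k}.
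$$
\end{thm}

\begin{proof}
Let $f_j(z)=\la f,F_j(\cdot,z)\ra_\sw\in\Pi_{2^j}$. Since $\sum_{j\ge1}\wh a(k/2^{j-1})^2=1$ for $k\ge1$, Parseval's
identity gives $\|f\|_{2,\sw}^2=\sum_j\|f_j\|_{2,\sw}^2$. The cubature rule is exact for $|f_j|^2$, so
$\|f_j\|_{2,\sw}^2=\sum_\xi|\la f,\psi_{\xi,j}\ra_\sw|^2$. Thus the coefficient map $T:L^2(\sw)\to\ell^2$ is an isometry,
and the expansion is the identity $T^*T=I$. The pointwise bound is trivial for $j=0$. For $j\ge1$ it follows from
Corollary \ref{cor:Ln} and $\l_{\xi,j}\le c\,\varpi_{2^j}(\xi)$.
\end{proof}

\subsection{Characterization of best approximation}
Let $1\le p\le\infty$ and $r>0$. For $g,h\in L^1(\varpi)$ we write $h=\Lambda^rg$ if $\proj_kh=\nu_k^r\proj_kg$ for all $k$. Define
$$
 E_n(f)_{p,\sw}=\inf_{g\in\Pi_n}\|f-g\|_{p,\sw},\qquad
 K_r(f,\rho)_{p,\sw}=\inf_g\big\{\|f-g\|_{p,\sw}+\rho^r\|\Lambda^rg\|_{p,\sw}\big\},
$$
where the second infimum is over $g$ with $g,\Lambda^rg\in L^p(\sw)$.

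\begin{thm}\label{thm:best}
Let $\g,\mu>-\frac12$ and $n=1,2,\ldots$. For $f\in L^p(\varpi)$,
\begin{equation}\label{eq:direct}
 E_n(f)_p\le c\,K_r(f,n^{-1})_p .
\end{equation}
For $f\in L^p(\sw)$, the estimate
\begin{equation}\label{eq:inverse}
 K_r(f,n^{-1})_{p,\sw}\le c\,n^{-r}\sum_{k=0}^n(k+1)^{r-1}E_k(f)_{p,\sw}
\end{equation}
holds for every $r>0$ if $\sw=\varpi$. For any doubling weight $\sw$ with index $\a$, it holds if $r$ is an even integer
or $r>\a/p$.
\end{thm}

\begin{proof}
Fix an even $\eta\in C^\infty(\RR)$ that equals $1$ on $[-\frac12,\frac12]$ and is supported in $[-1,1]$. For real $N\ge1$
put $V_N=\eta(\Lambda/N)$. These operators map into $\Pi_N$, fix $\Pi_k$ if $2(k+\l)\le N$, and are uniformly bounded by
\eqref{eq:bounded}. Hence $V_Nf\to f$ in $L^p(\varpi)$. Also $V_1=\proj_0$. For every real $a$, Theorem \ref{thm:kernel}
applies to $b_a(\o)=|\o|^a(\eta(\o)-\eta(2\o))$.

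We have $(V_N-V_{N/2})g=N^{-r}b_{-r}(\Lambda/N)\Lambda^rg$. Summing over $N=2n,4n,\ldots$ and using \eqref{eq:bounded}, we get
\begin{equation}\label{eq:jackson}
 \|g-V_ng\|_p\le c\,n^{-r}\|\Lambda^rg\|_p
\end{equation}
for real $n\ge1$. Thus $\|f-V_nf\|_p\le c\|f-g\|_p+cn^{-r}\|\Lambda^rg\|_p$, which proves \eqref{eq:direct}.

Next we show that, in each of the stated cases,
\begin{equation}\label{eq:bernstein}
 \|\Lambda^rg\|_{p,\sw}\le c\,n^r\|g\|_{p,\sw},\qquad g\in\Pi_n .
\end{equation}
Choose $J$ with $2(n+\l)\le2^J<4(n+\l)$. Then $g=V_{2^J}g$, so
$$
 \Lambda^rg=\sum_{j=1}^J2^{jr}\,b_r(\Lambda/2^j)g .
$$
If $\sw=\varpi$ or $p=\infty$, the first inequality in \eqref{eq:bounded} gives \eqref{eq:bernstein}. Otherwise take
$s>\a/p$. By \eqref{eq:max} it suffices to show that $|\Lambda^rg|\le cn^rg^*_{n,s}$. If $r>\a/p$, choose $s<r$ and sum
the bounds
$$
 |b_r(\Lambda/2^j)g|\le c\,g^*_{2^j,s}\le c\,(n/2^j)^s\,g^*_{n,s}.
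$$
If $r$ is an even integer, apply \eqref{eq:bounded} once, at the scale $2^J$, to the smooth function $\o^r\eta(\o)$.

Finally, let $g_j$ be a best approximation to $f$ of degree $\lfloor2^j\rfloor$, $j\ge-1$, and let $2^M\le n<2^{M+1}$. Since
$\Lambda^rg_{-1}=0$, \eqref{eq:bernstein} applied to the differences $g_j-g_{j-1}$ gives
$$
 K_r(f,n^{-1})_{p,\sw}\le\|f-g_M\|_{p,\sw}+n^{-r}\|\Lambda^rg_M\|_{p,\sw}
 \le c\,n^{-r}\sum_{j=0}^M2^{jr}E_{\lfloor2^{j-1}\rfloor}(f)_{p,\sw}.
$$
As $E_k(f)_{p,\sw}$ is nonincreasing in $k$, this implies \eqref{eq:inverse}.
\end{proof}

For the rest of this section let $\g,\mu\ge0$. The translation $S_\t$ multiplies $\CV_k$ by $R_k(\cos\t)$, and it is a
contraction on $L^p(\varpi)$. To see this, recall the addition formula \cite{X20}
$$
 P_k(z,y)=\int\frac{k+\l}{\l}\,C_k^\l\Big(\sum_{i\le d}z_iy_i+\sum_{i>d}\tau_iz_iy_i\Big)\prod_{i>d}\d\pi_{\g_i}(\tau_i).
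$$
Replace $\frac{k+\l}\l C_k^\l$ by a polynomial $q\ge0$ on $[-1,1]$ with $\int q\,\d\pi_{\l+1/2}=1$. The result is a nonnegative
symmetric kernel whose operator multiplies $\CV_k$ by $\int qR_k\,\d\pi_{\l+1/2}$. This operator fixes constants, so it is a
contraction. Letting $q\,\d\pi_{\l+1/2}$ tend to the point mass at $\cos\t$ proves the claim on polynomials, and it extends
by density.

The binomial series therefore defines operators $\triangle_\t^r=(I-S_\t)^{r/2}$ that are bounded uniformly in $\t$. The modulus of
smoothness is $\o_r(f,\rho)_p=\sup_{0\le\t\le\rho}\|\triangle_\t^rf\|_p$. (This is the definition in \cite[Section 4.8]{X23}. The
index $\l-\frac12$ in Section 3.8 of that paper is to be read as a Jacobi index.)

\begin{thm}\label{thm:modulus}
If $\g,\mu\ge0$, $f\in L^p(\varpi)$ and $0<\rho\le\pi/2$, then $\o_r(f,\rho)_p\sim K_r(f,\rho)_p$.
\end{thm}

\begin{proof}
We first show that there are constants $c_0\in(0,1]$ and $A\ge\pi$ such that, for $n\ge1$ and $0<\t\le\pi/2$,
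\begin{align}
 \|\triangle_\t^rg\|_p&\sim\t^r\|\Lambda^rg\|_p&&\text{if } g\in\Pi_n,\ n\t\le c_0,\label{eq:low}\\
 \|f-V_nf\|_p&\le c\,\|\triangle_\t^rf\|_p&&\text{if } n\t\ge A.\label{eq:high}
\end{align}

By \eqref{eq:hyper}, on $\Pi_n$ we have
$$
 I-S_\t=\frac{\sin^2(\t/2)}{\l+\frac12}(I+Q)\Lambda^2,\qquad
 Q=\sum_{2\le j\le n}\frac{\sin^{2j-2}(\t/2)}{j!\,(\l+\frac32)_{j-1}}\prod_{i=1}^{j-1}(\nu_i^2-\Lambda^2).
$$
By \eqref{eq:bernstein}, the norm of $Q$ on $(\Pi_n,\|\cdot\|_p)$ is at most $\sum_{j\ge2}(cn\t)^{2j-2}\le\frac12$ if $c_0$ is
small. The binomial series then bounds $(I+Q)^{\pm r/2}$, and \eqref{eq:low} follows.

For \eqref{eq:high}, let $g=f-V_nf$ and fix an integer $\ell>r/2$. We have
$(I-S_\t^2)^\ell=(I+S_\t)^\ell\triangle_\t^{2\ell-r}\triangle_\t^r$. Expanding the left-hand side gives
$$
 \|g\|_p\le c\,\|\triangle_\t^rg\|_p+2^\ell\|S_\t^2g\|_p\le c\,\|\triangle_\t^rf\|_p+2^\ell\|S_\t^2g\|_p .
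$$
So it suffices to prove that $\|S_\t^2g\|_p\le2^{-\ell-1}\|g\|_p$. Choose $\psi\in C_c^\infty(-1,1)$ within $2^{-\ell-2}$ of the
density of $\pi_\l$ in $L^1[-1,1]$, and put
$$
 \zeta(\tau)=\cos^2\t+\tau\sin^2\t,\qquad T=\int_{-1}^1S_{\arccos\zeta(\tau)}\,\psi(\tau)\,\d\tau .
$$
By \eqref{eq:product}, $\|S_\t^2-T\|\le2^{-\ell-2}$. By \eqref{eq:ode}, the function $Y(\tau)=R_k(\zeta(\tau))$ satisfies
$$
 -\nu_k^2\sin^2\t\;Y=(1-\tau)(1+\zeta)Y''-(2\l+1)\zeta Y' .
$$
Integrating by parts, we see that $\sin^2\t\,\Lambda^2T$ has the same form as $T$, with $\psi$ replaced by a function that is
bounded uniformly in $\t$. Hence $\|\Lambda^2Tg\|_p\le c\,\t^{-2}\|g\|_p$. Since $V_{n/2}Tg=TV_{n/2}g=0$, \eqref{eq:jackson}
gives $\|Tg\|_p\le c(n\t)^{-2}\|g\|_p$. This is at most $2^{-\ell-2}\|g\|_p$ if $A$ is large, which proves \eqref{eq:high}.

Now take $n=A/\rho$ and $\t=c_0/n\le\rho$. By \eqref{eq:high} and \eqref{eq:low},
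$$
 K_r(f,\rho)_p\le\|f-V_nf\|_p+\rho^r\|\Lambda^rV_nf\|_p\le c\|\triangle_\rho^rf\|_p+c\|V_n\triangle_\t^rf\|_p\le c\,\o_r(f,\rho)_p .
$$
Conversely, let $0<\t\le\rho$ and $n=\max\{1,c_0/\t\}$. For $g$ with $g,\Lambda^rg\in L^p(\varpi)$, \eqref{eq:jackson} and
\eqref{eq:low} give
$$
 \|\triangle_\t^rf\|_p\le c\|f-g\|_p+c\|g-V_ng\|_p+\|\triangle_\t^rV_ng\|_p\le c\|f-g\|_p+c\,\t^r\|\Lambda^rg\|_p .
$$
Here \eqref{eq:low} is not needed when $n=1$, since then $\triangle_\t^rV_ng=0$. Take the infimum over $g$.
\end{proof}

\section{The inverse estimate for doubling weights}

Dai and Tikhonov \cite{DT} showed that the fractional Bernstein inequality on the sphere holds only for a restricted class
of doubling weights. We show that \eqref{eq:inverse} itself can fail. Our weight is bounded below, so that
$L^1(\sw)\subset L^1(\varpi)$ and the meaning of the $K$-functional is unambiguous.

\begin{prop}\label{prop:counter}
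Let $\g=\mu=0$, $p=1$ and $0<r<1$. On each of the domains there is a doubling weight $\sw\ge1$ for which \eqref{eq:inverse}
does not hold with any constant independent of $f$ and $n$.
\end{prop}

\begin{proof}
Here $\varpi=1$, and $\fD$ is the Laplace--Beltrami operator acting on even extensions to $\SS^m$. The formula
$\Lambda^r=c\int_0^\infty(I-e^{\tau\fD})\tau^{-1-r/2}\d\tau$ and the two-sided Gaussian bounds for the heat kernel of the
sphere \cite{LY} give, for smooth $\phi$,
\begin{equation}\label{eq:frac}
 \Lambda^r\phi(z)=\int_{\SS^m}\big(\phi(z)-\phi(y)\big)J(z,y)\,\d\s(y),\qquad J(z,y)\sim\sd(z,y)^{-m-r}.
\end{equation}
Let $\t(z)=\arccos z_{d+1}\in[0,\pi/2]$ and define
$$
 \sw(z)=W(\t(z)),\qquad W(\t)=\inf_{i\ge1}\max\{i!\,\t,\ (i!\,\t)^{-1}\}\ge1 .
$$
Since $W(a)\le W(b)\max\{a/b,b/a\}$ and $m\ge2$, we have $\sw(B(z,\rho))\sim\rho^mW(\t(z)+\rho)$ for $\rho\le\pi$. So $\sw$ is doubling.

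For large $j$ let $N=j!$ and $\ve=\sqrt j/N$. Then $\sw\ge\sqrt j/2$ where $\ve\le\t\le2\ve$. Let $\phi=\phi_0(\t/\ve)$, where
$\phi_0\ne0$ is a fixed smooth function supported in $[1,2]$ with $0\le\phi_0\le1$. By \eqref{eq:frac},
$|\Lambda^r\phi|\le c\,\ve^{-r}$ everywhere, and $-\Lambda^r\phi\ge c^{-1}\ve^{-r}$ where $\t\le\ve$.

Let $f\in\Pi_{2mN}$ be the multiple of $(\sin N\t/\sin\t)^{2m}$ that has integral $1$. Then $0\le f\le cN^m(1+N\t)^{-2m}$. As
$\sw\le N\t+(N\t)^{-1}$, we get $\|f\|_{1,\sw}\le c$. The mass of $f$ in $\{\t>\ve\}$ tends to $0$ as $j\to\infty$. Hence, for
large $j$ and every $g$ with $g,\Lambda^rg\in L^1(\sw)$,
\begin{align*}
 c^{-1}\ve^{-r}\le\Big|\int_\Omega f\,\Lambda^r\phi\,\d\s\Big|
 &=\Big|\int_\Omega(f-g)\Lambda^r\phi\,\d\s+\int_\Omega\phi\,\Lambda^rg\,\d\s\Big|\\
 &\le c\,\ve^{-r}\|f-g\|_{1,\sw}+2j^{-1/2}\|\Lambda^rg\|_{1,\sw}.
\end{align*}
It follows that $\sqrt j\,\ve^{-r}\le c\,n^rK_r(f,n^{-1})_{1,\sw}$ for all sufficiently large $n$. If \eqref{eq:inverse} held, the
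right-hand side would be at most $cN^r$, since $E_k(f)_{1,\sw}=0$ for $k\ge2mN$. This would give
$\sqrt j\le c(N\ve)^r=c\,j^{r/2}$, which is false for large $j$.
\end{proof}

\begin{rem}
The gap in \cite{X23} lies in Assertion 5 for cut-offs of type (a), where the multiplier $|\o|^rb(\o)$ is not smooth at the
origin unless $r$ is an even integer. If its kernel satisfied \eqref{eq:kernel} for every $\k$, our proof for even $r$
would apply to all $r$, contrary to the proposition. We do not claim that the threshold $\a/p$ in Theorem \ref{thm:best} is sharp.
\end{rem}

\end{document}
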